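# A short proof, and a correction, of the classification of ADEG-polyhedra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify by hand the finite-volume hyperbolic polyhedra in which any two facets meet at an angle π/2, π/3 or π/6, with π/6 occurring. Bredon's computer-assisted classification lists 24 such polyhedra. We show that there are exactly 29. Four of the five omitted polyhedra have combinatorial types that her theorem excludes. Her conclusions on non-compactness, non-simplicity and dimension remain true.

## 1. Introduction

A finite-volume polyhedron $P\subset\mathbb H^n$, $n\ge2$, is an *ADEG-polyhedron* if any two facets meet at an angle $\pi/2$, $\pi/3$ or $\pi/6$, and $\pi/6$ occurs. In Coxeter diagrams we write $u\sim v$ for a simple edge (angle $\pi/3$) and $u\equiv v$ for a *6-edge* (angle $\pi/6$). A diagram without 6-edges is *simply laced*. All subdiagrams are induced.

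**Previous results.** Prokhorov [P] classified the simply laced case. Felikson and Tumarkin [FT1] classified the simple Coxeter polyhedra with mutually intersecting facets. Tumarkin [T1, T2] classified the Coxeter pyramids over products of two or three simplices.

Building on these results, Bredon [B, Theorem 4.2] states that there are 24 ADEG-polyhedra: eleven simplices, ten pyramids, two doubly truncated 5-simplices of Im Hof [IH], and a new polyhedron $P_\star\subset\mathbb H^9$. Her proof, the only one I know, is a computer search for normal vectors, dimension by dimension up to 19. That list is incomplete, so the theorem has to be corrected before it can be proved.

**Stars.** Let $X=X_1+\dots+X_m$ be a sum of irreducible root systems of types $A,D,E,G$, each of rank at least 2. The *star* $S(X)$ is the disjoint union of the affine diagrams $\tilde X_i$, together with a node $x$ simply joined to the extending node of each. We label the components of type $\tilde G_2$ as $a_i\equiv b_i\sim c_i$, so that $c_i\sim x$.

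**Theorem.** *Up to isometry there are exactly 29 ADEG-polyhedra.*

1. *The four triangles and seven tetrahedra of Section 4.*
2. *Eleven pyramids over products of two or three simplices. Their diagrams are the stars $S(G_2+X)$, with $n=3+\operatorname{rank}X$ and*
$$X=G_2,\ A_2,\ A_3,\ A_4,\ D_4,\ D_5,\ E_6,\ E_8,\ 2G_2,\ G_2+A_2,\ 2A_2 .$$
3. *Seven polyhedra with the following diagrams.*

| Name | $n$ | Diagram |
|---|---|---|
| $Q_1$ | 5 | the 8-cycle with labels $6,3,6,3,6,3,6,3$ |
| $Q_2$ | 5 | the 8-cycle with labels $6,3,6,6,3,6,3,3$ |
| $P_\star$ | 9 | four paths $x\sim c_i\sim b_i\equiv a_i\sim y$ with common ends $x,y$ |
| $N_9$ | 5 | two simply laced triangles $p_1p_2p_3$, $q_1q_2q_3$, and three paths $p_i\equiv r_i\equiv q_i$ |
| $N_{18}$ | 7 | the points and non-vertical lines of $\mathbb F_3^2$; simple edges join points on a common vertical, and also parallel lines; 6-edges record incidence |
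| $N_{16}$ | 11 | $S(2G_2+E_6)$ and two nodes $y_p\equiv p$, $y_q\equiv q$, each simply joined to $a_1$ and $a_2$; here $p,q$ are the ends of $\tilde E_6$ not joined to $x$ |
| $N_{22}$ | 11 | five paths $x\sim c_i\sim b_i\sim z$, and nodes $a_i\equiv b_i$, $y_i\equiv c_i$, with $a_i\sim y_j$ for $i\ne j$ |

*In particular $n\le 11$, and an ADEG-polyhedron is non-compact if $n>2$ and non-simple if $n>3$.*

**What is new.** The polyhedra $N_9,N_{16},N_{18},N_{22}$ are counterexamples to the main theorem of [B]. The subscript is the number of facets. For instance, the search in [B, §5.2.1] misses the partner $(\sqrt3,0,0;0,\sqrt3,\sqrt3)$ of $(0,0,3;0,0,3)$, which leads to $N_9$. These four may have occurred elsewhere as chambers of reflective lattices, and I claim no priority for them individually. The known pyramid $S(G_2+D_5)$ is also missing from the table in [B].

The proof is new and uses no computer. Like [B], it works with the faces defined by 6-edges. Instead of enumerating all possible facets, it picks one affine subdiagram at a time and completes it to an ideal vertex. This either determines a new facet or gives a contradiction. Apart from Vinberg's basic theory and standard root system data, the only input is Prokhorov's simply laced list, which [B] also uses. The counterexamples do not depend on that list.

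## 2. Tools

Put $s=\sqrt3$. We identify the nodes of a diagram $\Sigma$ with the outward normals of the facets in $\mathbb R^{n,1}$, scaled to have norm $(u,u)=2$. Write $[u,v]=-(u,v)$. Then $[u,v]\in\{0,1,s\}$ for distinct nodes. We use the following standard facts [V].

**(V1)** The diagram of a finite-volume Coxeter polyhedron is connected and spans $\mathbb R^{n,1}$. Conversely, a finite connected spanning set $\Sigma$ of vectors with the products above is the diagram of a Coxeter polyhedron, unique up to isometry. Let
$$K(\Sigma)=\{v:[v,u]\ge0\text{ for all }u\in\Sigma\}.$$
The volume is finite exactly when $K(\Sigma)$ contains no vector of positive norm. It suffices to check this on extreme rays.

**(V2)** Suppose the volume is finite. Faces of codimension $r$ in $\mathbb H^n$ correspond to spherical subdiagrams with $r$ nodes. Ideal vertices correspond to affine subdiagrams of rank $n-1$, which we call *cusps*. Every connected affine subdiagram is a component of exactly one cusp.

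A connected affine diagram $A$ has a null vector $\delta_A=\sum m_uu$ with positive *marks* $m_u$, the smallest being 1. Nodes of mark 1 are *special*. For simply laced $A$ the marks are the usual integers. For $a\equiv b\sim c$ the null vector is $sa+2b+c$.

The *height* of $y$ over $A$ is $h_A(y)=[y,\delta_A]$. Orthogonal null vectors are proportional, so **heights over the components of one cusp are proportional**. A node has positive height exactly when it lies outside the cusp.

Since $\tilde A_1$ does not occur, (V2) gives the following rule.

**Rank rule.** *No connected affine subdiagram has rank $n-2$.*

For a 6-edge $G=\{a,b\}$, let $G^\perp$ be the set of nodes orthogonal to $G$. A *tail* of $G$ is a node $c$ such that $G\cup\{c\}$ is a $\tilde G_2$. The cusp of any connected affine subdiagram of $G^\perp$ contains $G$, and hence exactly one tail. So for $n\ge5$ the tails of $G$ correspond bijectively to the cusps of $G^\perp$.

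The next lemma collects special cases of results of Borcherds and Allcock (see [A]), Felikson and Tumarkin [FT2], and Vinberg [V].

**Lemma 1.** *Let $\Sigma$ be a connected spanning set as in (V1), with $n\ge4$.*

(a) *If $\Sigma$ has finite volume, then for every 6-edge $G$ the diagram $G^\perp$ is a finite-volume diagram of dimension $n-2$.*

(b) *If $\Sigma'\subset\Sigma$ is a finite-volume diagram of dimension $n$, then $\Sigma'=\Sigma$.*

(c) *Suppose that the conclusion of (a) holds, and that every simply laced connected affine subdiagram is a component of an affine subdiagram of rank $n-1$. Then $\Sigma$ has finite volume.*

*Proof.* (a) The only connected spherical diagram containing $G$ is $G$. So the facets of the face defined by $G$ are cut out by the nodes of $G^\perp$. These nodes already lie in the span of that face.

(b) A further node would be a vector of norm 2 in $K(\Sigma')$.

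(c) Let $v$ span an extreme ray. The set $Z$ of nodes orthogonal to $v$ spans $v^\perp$. If $Z$ is spherical, then $(v,v)<0$. If $Z$ contains a 6-edge $G$, then $v$ lies in the cone of $G^\perp$, so $(v,v)\le0$. Otherwise $Z$ contains a simply laced connected affine diagram $A$. Then $v$ has height zero over every component of the rank $n-1$ extension of $A$. So $v$ is orthogonal to all its nodes, and $v\in\mathbb R\delta_A$. ∎

Let $A$ be a connected affine diagram and $u\in A$ a special node. A *twin* of $u$ is a node $u'\notin A$ with $[u',v]=[u,v]$ for all $v\in A\setminus\{u\}$.

**Lemma 2.** *If $G$ is a 6-edge of an ADEG-diagram, then $G^\perp$ contains no connected affine diagram together with a twin.*

*Proof.* Otherwise $A$ and $A'=(A\setminus\{u\})\cup\{u'\}$ are both affine, and $h_A(u')=2+[u,u']\ge2$. They therefore lie in different cusps, with tails $c\ne c'$. Let $h$ be the height over $G\cup\{c\}$. Since $c'$ is joined to $G$, we have $h(c')\ge s$. But $c'$ is orthogonal to $A\setminus\{u\}$, so
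$$h(c')=\frac{h(u')}{h_A(u')}\,h_A(c')=\frac{[u',c]\,[u,c']}{h_A(u')}\le\frac32<s .\qquad ∎$$

We record two numerical facts about a node $y$ outside a subdiagram $a\equiv b\sim c$.

**(H1)** If $y\perp c$, its height $s[y,a]+2[y,b]$ determines $[y,a]$ and $[y,b]$. Indeed, the values for $[y,a]=0,1,s$ are, respectively,
$$0,\ 2,\ 2s;\qquad s,\ s+2,\ 3s;\qquad 3,\ 5,\ 3+2s .$$

**(H2)** If $y$ is another tail of $\{a,b\}$, its height is $s+[y,c]$ or $2+[y,c]$, so it is never 1. Height $s$ means that, among $a,b,c$, the node $y$ is joined only to $a$. Height 2 means that it is joined only to $b$. Height 3 means that it is simply joined to $b$ and $c$.

## 3. Coordinates and existence

### Stars

Consider a star $S(X)$, but allow the edges $xc_i$ to have weights $\kappa_i=[x,c_i]\in\{1,s\}$. All weights are 1 unless stated otherwise.

The nodes other than $x$ and its neighbours form a basis of a Euclidean space $R$. Let $(\omega_u)$ be the dual basis, and put $\alpha_i=\omega_{a_i}$, $\beta_i=\omega_{b_i}$. Then
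$$(\alpha_i,\alpha_i)=(\beta_i,\beta_i)=2,\qquad(\alpha_i,\beta_i)=s .$$
The star is realized in the orthogonal sum $R\oplus\langle x,\delta\rangle$, where $\delta$ is null and $[x,\delta]=1$, by requiring $\tilde X_i$ to have null vector $\kappa_i\delta$.

Put $h(y)=[y,\delta]$ and $t=x+2\delta$. Then $t$ is orthogonal to $R$ and $x$, with $(t,t)=-2$ and $h(t)=1$. Hence
$$y=h(y)\,t-\sum_u[y,u]\,\omega_u\qquad\text{whenever }y\perp x. \tag{1}$$
For every vector $y$ and every $\tilde G_2$-component,
$$\kappa_i\,h(y)=s[y,a_i]+2[y,b_i]+[y,c_i]. \tag{2}$$

The cone $K(S(X))$ is the cone over a pyramid with apex $\delta$, whose base is a product of simplices. Its other extreme rays are the vectors $t-\sum_i\omega_{u_i}/m_{u_i}$ with $u_i\in\tilde X_i$, where $\omega_u=0$ for the neighbours of $x$. Their largest norm is $\rho(X)-2$, where
$$\rho(X)=\sum_i\rho(X_i),\qquad \rho(X_i)=\max_u\ (\omega_u,\omega_u)/m_u^2 .$$
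The standard tables of fundamental weights [Bo] give:

| $X_i$ | $G_2$ | $A_l$ | $D_l$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|
| $\rho$ | $2/3$ | $\lfloor (l+1)^2/4\rfloor/(l+1)$ | $l/4$ | $4/3$ | $3/2$ | $1$ |

Thus **$S(X)$ has finite volume exactly when $\rho(X)\le2$, and it has only one cusp when $\rho(X)<2$.** The finite-volume stars containing a 6-edge are the eleven pyramids of the Theorem.

### The seven exceptional diagrams

Five of them are realized by adding vectors to a star.

| Diagram | Star | Added vectors |
|---|---|---|
| $Q_2$ | $2G_2$, $\kappa_1=\kappa_2=s$ | $t-\alpha_1-\alpha_2$ |
| $N_9$ | $2G_2$, $\kappa_1=\kappa_2=s$ | $st-s\alpha_1-\beta_2$ and $st-s\alpha_2-\beta_1$ |
| $P_\star$ | $4G_2$ | $y=st-\sum\alpha_i$ |
| $N_{16}$ | $2G_2+E_6$ | $y_u=st-\alpha_1-\alpha_2-s\omega_u$ for $u=p,q$ |
| $N_{22}$ | $5G_2$ | $y_j=st-\sum_{i\ne j}\alpha_i$ and $z=2t-\sum\beta_i$ |

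All products follow from the formulas above. For $N_{16}$ use $(\omega_p,\omega_p)=(\omega_q,\omega_q)=4/3$ and $(\omega_p,\omega_q)=2/3$.

For $Q_1$ and $N_{18}$, let $R$ be spanned by $k$ orthogonal 6-edges $\{a_i,b_i\}$. Adjoin null vectors $\delta,\delta'\perp R$ with $[\delta,\delta']=s$, and put
$$c_i=\delta-\beta_i,\qquad d_i=\delta'-\alpha_i. \tag{3}$$
For $k=2$ this gives $Q_1$. For $k=3$ add, with $\{i,j,l\}=\{1,2,3\}$,
$$u_i=2\delta+s\delta'-\beta_i-s\alpha_j-s\alpha_l,\qquad w_i=s\delta+2\delta'-\alpha_i-s\beta_j-s\beta_l. \tag{4}$$
The simple edges form the triangles $b_ic_iu_i$ and $a_id_iw_i$. The 6-edges are $a_ib_i$, $d_iu_i$, $w_ic_i$ and, for $i\neq j$, $a_iu_j$, $d_ic_j$, $w_ib_j$. Place $c_j,b_j,u_j$ at the points $(j,-j^2)$, $(j,1-j^2)$, $(j,2-j^2)$ of $\mathbb F_3^2$. Then $a_i,d_i,w_i$ are the three lines of slope $i$, so this diagram is $N_{18}$.

Finite volume follows from Lemma 1(c), applied to the rows of the next table in order. A symbol such as $[6,3,6]$ denotes a path with those labels. The paths that occur are finite-volume tetrahedra (Section 4).

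| Diagram | Diagrams $G^\perp$ | Cusps with a simply laced component |
|---|---|---|
| $Q_1$ | $[3,6,3]$ | none |
| $Q_2$ | $[6,3,3]$, $[6,3,6]$ | none |
| $N_9$ | $[6,3,6]$ | $2\tilde A_2$ |
| $N_{18}$ | $Q_1$ | $3\tilde A_2$ |
| $P_\star$ | $S(3G_2)$ | $2\tilde D_4$, $\tilde E_6+\tilde G_2$ |
| $N_{16}$ | $S(G_2+E_6)$ | $\tilde A_3+\tilde D_7$, $\tilde E_6+2\tilde G_2$, $\tilde E_8+\tilde G_2$ |
| $N_{22}$ | $P_\star$ | $2\tilde A_5$, $\tilde A_3+\tilde D_7$, $2\tilde D_4+\tilde G_2$, $\tilde E_6+2\tilde G_2$ |

Except in $Q_2$, all 6-edges of a diagram are equivalent under its symmetries, so the middle column needs only one check. For the last column, delete the 6-edges and inspect the remaining components. The first five rows are immediate.

In $N_{16}$ a square and a tree remain. Up to symmetry, the tree has three connected affine subdiagrams:

- its central $\tilde D_7$, which is orthogonal to the square;
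- the $\tilde E_6$ used to define the star;
- the $\tilde E_8$ obtained by deleting $b_1,c_1,p$, which is orthogonal to $\{b_1,a_1,y_p\}$.

In $N_{22}$ there remain five paths with common ends, and $K_{5,5}$ minus a perfect matching. The connected affine subdiagrams of the first graph have types $\tilde A_5,\tilde D_7,\tilde D_4,\tilde E_6$. Those of the second have types $\tilde A_5,\tilde A_3,\tilde D_4$. Up to symmetry, each occurs in one of these affine diagrams of rank 10:

- $\{x,z,b_1,c_1,b_2,c_2\}\cup\{a_i,y_i:i\ge3\}$;
- $\{c_1,c_2,x,c_5,b_5,z,b_3,b_4\}\cup\{a_1,a_2,y_3,y_4\}$;
- $\{x,c_1,\dots,c_4\}\cup\{y_5,a_1,\dots,a_4\}\cup\{a_5,b_5,z\}$;
- $\{x,b_i,c_i:i\le3\}\cup\{b_4,a_4,y_5\}\cup\{b_5,a_5,y_4\}$.

Hence all polyhedra in parts 2 and 3 of the Theorem exist. From now on $\Sigma$ is the diagram of an arbitrary ADEG-polyhedron $P$.

## 4. Low dimensions and the case division

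**Dimension 2.** The sides meet pairwise, so $P$ is a triangle. Its labels are $(2,6,6)$, $(3,3,6)$, $(3,6,6)$ or $(6,6,6)$. Note that no hyperbolic triangle is simply laced.

**Dimension 3.** Cusps have rank 2, so they are connected and $P$ is simple. Its facets are pairwise adjacent and $K_5$ is not planar, so $P$ is a tetrahedron. Finite volume means that every triple of nodes is spherical or affine. Equivalently, every neighbour of a 6-edge is a tail. This gives seven connected diagrams:

- the paths $[6,3,3]$, $[6,3,6]$, $[3,6,3]$;
- the 4-cycles with labels $6,3,3,3$ and $6,3,6,3$;
- the two diagrams with $a\equiv b$, $b\sim c$, $b\sim d$, and either $c\perp d$ or $c\sim d$.

**Dimension 4 is impossible.** For a 6-edge $G$, Lemma 1(a) shows that $G^\perp$ is a hyperbolic triangle $G'\cup\{c'\}$, with $G'$ a 6-edge. Likewise $G'^\perp=G\cup\{c\}$. The projection of $c$ to the plane of $G$ has norm $2(\lambda^2+s\lambda\mu+\mu^2)$ with $\lambda,\mu\in\{0,1,s\}$. This norm exceeds 2, so it is at least 6. Hence the projection of $c$ to the line orthogonal to $G\cup G'$ has norm at most $-4$. The same holds for $c'$. So $|(c,c')|\ge4$, a contradiction.

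Now let $n\ge5$, and use induction on $n$. Choose mutually orthogonal 6-edges $G_1,\dots,G_k$ with $k$ as large as possible. They define a face of dimension $n-2k$. This is not 0 or 2, since otherwise Lemma 1(a) would give an ADEG-face of dimension 4. Three cases remain:

- **A:** $k=1$;
- **B:** $k\ge2$ and $n-2k\ge3$;
- **C:** $n=2k+1$.

## 5. Case A: no two 6-edges are orthogonal

We use Prokhorov's classification, written in the notation of Section 3.

**Theorem** (Prokhorov [P]; reproduced in [B, Appendix A]). *There are 34 simply laced finite-volume diagrams:*

- *the 28 simply laced stars $S(X)$ with $\rho(X)\le 2$;*
- *$K_4$, $K_4$ minus an edge, $K_{2,3}$ and $K_{1,5}$;*
- *a 9-cycle with three further nodes, joined to its nodes $\{1,3\}$, $\{4,6\}$ and $\{7,9\}$ respectively;*
- *the graph $T$ of the truncated tetrahedron.*

Fix a 6-edge $G$. Then $F=G^\perp$ is in this list. Let $c$ be a tail, with $a\equiv b\sim c$, and let $A$ be a component of the corresponding cusp of $F$. For $v\in F$, the height $[v,c]$ over $G\cup\{c\}$ is proportional to the integer $h_A(v)$. As $s$ is irrational, we obtain:

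**(A1)** *All nodes $v\in F$ outside this cusp have the same height over $A$, and they are all joined to $c$ by edges of the same kind.*

Call $c$ *light* if these edges are simple, and *heavy* otherwise.

**(A2)** *If $c$ is heavy and $v$ is as in (A1), then $G$ has a light tail $y$ with $h_A(y)=h_A(v)$.*

Indeed, $b\sim c\equiv v$ is a $\tilde G_2$. Any other component of its cusp contains a node $y$ outside the cusp of $A$. This node is orthogonal to $b,c,v$, so it must be joined to $a$. The edge is simple, because $\{c,v\}^\perp$ is simply laced. Thus $y$ is a tail, and $y$ and $v$ both have height $s$ over $G\cup\{c\}$. So $h_A(y)=h_A(v)$ is an integer, and $y$ is light.

**Step 1: twins and unequal heights.** Lemma 2 excludes the four small graphs and the 9-cycle with three further nodes. It also excludes the following stars, in which the indicated affine diagram has a twin:

- $S(D_8)$ and $S(A_2+E_6)$, using $\tilde E_8$;
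- $S(3A_2)$, using $\tilde E_6$;
- $S(D_4+Y)$ for $Y=A_3,D_4,E_8$, using the $\tilde D$ that joins the two branch nodes.

In $S(A_3+E_8)$, the two neighbours of $\tilde D_{11}$ have heights 1 and 2, contrary to (A1).

**Step 2: the other diagrams with several cusps.** These are $S(A_7)$, $S(2A_3)$, $S(2E_8)$ and $T$. In each case a light tail $c$ will violate the rank rule.

Each of the three stars has two cusps. The second has type $\tilde E_7$, $\tilde D_6$ or $\tilde D_{16}$, respectively. By (A2) at least one tail is light. For $S(2E_8)$ both are light. Indeed, at either cusp the height in (A1) is 1, whereas the other tail is joined to a node of mark 2. So (A2) rules out a heavy tail.

Label the nodes of $T$ by ordered pairs $ij$ of distinct elements of $\{1,2,3,4\}$, with $ij\sim ji$ and $ij\sim il$. Its connected affine subdiagrams are cycles, and its cusps have types $\tilde A_2+\tilde A_5$ and $\tilde A_7$. The table covers all possibilities up to symmetry.

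| $F$ | $n$ | Neighbours of $c$ in $F$ | Affine subdiagram of rank $n-2$ |
|---|---|---|---|
| $S(A_7)$ | 10 | $x$ | $\tilde E_8$ with a leg $(x,c)$ |
| $S(A_7)$ | 10 | the node farthest from $x$ | $\tilde D_8$ with $x,c$ among its leaves |
| $S(2A_3)$ | 9 | $x$ | $\tilde E_7$ with centre $x$ |
| $S(2A_3)$ | 9 | the two nodes farthest from $x$ | $\tilde A_7$ through $x$ and $c$ |
| $S(2E_8)$ | 19 | the two nodes farthest from $x$ | $\tilde A_{17}$ through $x$ and $c$ |
| $T$ | 10 | $14,24,34$ | $\tilde E_8$ with centre $14$ and legs $(41)$, $(c,b)$, $(12,21,23,32,31)$ |
| $T$ | 10 | $14,41,23,32$ | $\tilde E_8$ with centre $c$ and legs $(b)$, $(14,12)$, $(23,24,42,43,34)$ |

**Step 3: one cusp.** We are left with $F=S(X)$ and $\rho(X)<2$. Now $G$ has a single tail $c$, which is light by (A2). So $\Sigma\supset S(G_2+X)$. If $\rho(X)\le4/3$, then $\Sigma$ equals this star by Lemma 1(b).

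Otherwise $X$ is one of the following. In each case $F\cup\{c\}$ contains an affine diagram $B$ through $x$ and $c$.

| $X$ | $B$ |
|---|---|
| $A_5$, $A_6$ | $\tilde E_6$ |
| $D_6$, $D_7$ | $\tilde E_7$ |
| $E_7$ | $\tilde E_8$ |
| $A_2+Y$ with $Y=A_3,A_4,D_4,D_5,E_8$ | the $\tilde D$ branching at $x$ and at the nearest branch node on the side of $Y$ |

Let $A=\tilde X$ in the first three rows, and $A=\tilde A_2$ in the last. Then $B$ contains all of $A$ except at most two special nodes.

The node $a$ is orthogonal to $B$. So it lies in another component of the cusp of $B$, where it has a neighbour $y$. Since $y\perp B$,
$$s[y,a]+2[y,b]=h_A(y)\in\{0,\,1,\,s,\,2,\,1+s,\,2s\}. \tag{5}$$
As $[y,a]\ne0$, (H1) gives $[y,a]=1$ and $[y,b]=0$. So $y$ is a second tail, a contradiction.

## 6. Case B: $k\ge2$ and $n-2k\ge3$

The diagram $F$ orthogonal to $G_1,\dots,G_k$ is simply laced. For each $i$, the diagram orthogonal to all $G_j$ with $j\ne i$ has dimension at least 5, and it is in our list by induction. Its 6-edge $G_i$ has orthogonal diagram $F$. By the last table of Section 3, it must be a star $S(G_2+X)$ with $X$ simply laced and $F=S(X)$.

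In particular $F$ has only one cusp. Its extension to $\Sigma$ contains a tail $c_i\sim x$ of each $G_i$. Therefore
$$\Sigma\supset S(kG_2+X),\qquad X\in\{A_2,\,2A_2,\,A_3,\,D_4,\,E_8,\,A_4,\,D_5,\,E_6\}.$$

If $X=A_2$ and $k=2$, then $\Sigma=S(2G_2+A_2)$ by Lemma 1(b). If $X=2A_2$, or if $X=A_2$ and $k\ge3$, then $G_1^\perp$ contains an $\tilde E_6$ centred at $x$ with a leg ending in a triangle. The end of that leg has a twin, contrary to Lemma 2. Six choices of $X$ remain.

**Suppose $k=2$.** Let $B$ be the $\tilde D$-diagram that has leaves $c_1,c_2$ at $x$ and branches again at the nearest branch node on the side of $X$.

| $X$ | $A_3$ | $D_4$ | $E_8$ | $A_4$ | $D_5$ | $E_6$ |
|---|---|---|---|---|---|---|
| $B$ | $\tilde D_5$ | $\tilde D_6$ | $\tilde D_{10}$ | $\tilde D_5$ | $\tilde D_6$ | $\tilde D_7$ |
| $n-1-\operatorname{rank}B$ | 2 | 2 | 2 | 3 | 3 | 3 |

The cusp of $B$ therefore has exactly one other component $B'$, and $B'$ contains the orthogonal nodes $a_1,a_2$.

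If $B'$ has rank 2, it is $a_1\equiv y\sim a_2$, up to renumbering. But $y$ is orthogonal to $c_1,c_2$ and has equal heights over the two $\tilde G_2$-components of the star. This contradicts (H1).

If $B'$ has rank 3, it is a square with opposite corners $a_1,a_2$. Here $B$ contains all of $\tilde X$ except two special nodes $p,q$. Let $y$ be another corner of the square. As in (5), we get $h(y)=s$, so (1) gives
$$y=st-\alpha_1-\alpha_2-s\omega_u,\qquad u\in\{p,q\}.$$
Since $y$ has norm 2, we need $(\omega_u,\omega_u)=4/3$. The actual values for $A_4,D_5,E_6$ are $6/5$, $5/4$, $4/3$. Hence $X=E_6$, the other two corners are $y_p$ and $y_q$, and $\Sigma=N_{16}$ by Lemma 1(b).

**Suppose $k\ge3$.** Apply the case $k=2$ to the faces orthogonal to all but two of the $G_i$. It shows that $X=E_6$, and that $\Sigma$ contains
$$st-\alpha_1-\alpha_2-s\omega_p\quad\text{and}\quad st-\alpha_1-\alpha_3-s\omega_q .$$
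Their product is $-6+2+2=-2$, which is impossible.

## 7. Case C: $n=2k+1$

The $G_i$ define an edge of $P$. The face orthogonal to $G_2,\dots,G_k$ is a tetrahedron, in which $G_1$ has a tail. So one end of the edge is a cusp, with components $a_i\equiv b_i\sim c_i$ and null vectors $\delta_i$. We examine the other end.

### 7.1. The other end is a cusp

Let $d_i$ be its tails and $\delta_i'$ its null vectors. The matrix $M_{ij}=[\delta_i,\delta_j']=[\delta_i,d_j]$ has positive entries and rank one. Also $M_{ii}\ge s$, while $M_{ij}=[c_i,d_j]\le s$ for $i\ne j$. Since $M_{ii}M_{jj}=M_{ij}M_{ji}$, every entry equals $s$. By (H2), the nodes are as in (3). If $k=2$, then $\Sigma=Q_1$ by Lemma 1(b).

Let $k\ge3$. The diagrams $b_1\sim c_1\equiv d_2$ and $b_2\sim c_2\equiv d_1$ are orthogonal to each other and to $G_3,\dots,G_k$. Let $u$ be the tail of $G_3$ in their cusp. Then $u\ne c_3$, and
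$$[u,\delta]=s[u,a_1]=s[u,a_2]\in\{s,3\},\qquad [u,\delta']=2[u,a_1].$$
A vector is determined by its products with $\delta$, $\delta'$ and the $G_i$. So by (H2), either $u$ is the vector $u_3$ of (4), or $u$ equals
$$v=\tfrac2s\,\delta+\delta'-\alpha_1-\alpha_2-\alpha_3 .$$
Exchanging the two cusps, we see that $\Sigma$ also contains either $w_3$ or
$$v'=\delta+\tfrac2s\,\delta'-\beta_1-\beta_2-\beta_3 .$$
But $(v,v')=2/s$ and $(v,w_3)=(u_3,v')=1$, and these are not products of nodes. Hence $u_3,w_3\in\Sigma$.

If $k\ge4$, then $[u_3,c_4]=3$, which is impossible. So $k=3$. Permuting indices gives all six vectors (4), and $\Sigma=N_{18}$.

### 7.2. The other end is an ordinary vertex, and some weight is $s$

An ordinary vertex on this edge is given by one further node $x$, orthogonal to all $G_i$. It has positive height, so it is joined to every $c_i$. We obtain a star of type $kG_2$ with weights $\kappa_i$, and we use (1) and (2). In this subsection, assume $\kappa_1=s$.

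Whenever $\kappa_i=s$ and $j\ne i$, let $y=y_{ij}$ be the tail of $G_j$ in the cusp of $b_i\sim c_i\equiv x$. It differs from $c_j$, since $y\perp x$. By (2) and (H2),
$$h(y)=[y,a_i]\in\{1,s\},\qquad \kappa_jh(y)\in\{s,3\},\qquad \kappa_lh(y)=[y,c_l]\le s\quad(l\ne i,j). \tag{6}$$

**Let $k=2$.** If some $y_{ij}$ has $\kappa_jh(y_{ij})=s$, it is joined only to $a_1$ and $a_2$ in the star. It closes the star to the cycle $Q_2$. Otherwise $\kappa_1=\kappa_2=s$ and $h(y_{12})=h(y_{21})=s$. By (H2) and (1), these two nodes are the added vectors of $N_9$. So $\Sigma$ is $Q_2$ or $N_9$.

**Let $k\ge3$.** Passing to a face, we may assume $k=3$ and $n=7$. We find a hexagon $\tilde A_5$, contrary to the rank rule.

If all $\kappa_i=s$, then (6) gives $h(y_{ij})=1$, so $y_{ij}=t-\alpha_i-\alpha_j$. These three nodes are mutually orthogonal, and they form a hexagon with $a_1,a_2,a_3$.

Otherwise, say $\kappa_2=1$. Then (6) gives $h(y_{12})=s$ and $\kappa_3=1$. The cusp of $c_1\equiv x\sim c_2$ contains $a_1$, $a_2$ and $G_3$. Let $z$ be the tail of $G_3$ in it. Then $z$ is orthogonal to $x,a_1,c_1,a_2,c_2$, so
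$$s\,h(z)=2[z,b_1],\qquad h(z)=2[z,b_2].$$
Hence $z\sim b_2$ and $h(z)=2$. By (H2), the nodes $x,c_2,b_2,z,b_3,c_3$ form a hexagon.

### 7.3. The other end is an ordinary vertex, and all weights are 1

Now $\Sigma\supset S(kG_2)$. For $k=2,3$ equality holds, by Lemma 1(b).

**Let $k=4$.** The diagram $B_i=\{x,b_j,c_j:j\ne i\}$ is an $\tilde E_6$ orthogonal to $G_i$. Let $v_i$ be the tail of $G_i$ in its cusp. Then $h(v_i)=s[v_i,a_j]\in\{s,3\}$ for $j\ne i$. If some $h(v_i)=s$, then $v_i=st-\sum\alpha_j$ by (H2) and (1), and $\Sigma=P_\star$.

Otherwise $v_i=3t-\beta_i-s\sum_{j\ne i}\alpha_j$ for every $i$. These nodes are mutually orthogonal, and $v_i\sim c_i$. So
$$B=\{x,c_1,b_1,c_2,v_2,c_3,v_3\}$$
is an $\tilde E_6$, and its cusp has three further nodes. Let $w$ be one of them.

The only node of the star orthogonal to $B$ is $b_4$. If $w$ is not in the star, then $h(w)=s[w,a_1]\in\{s,3\}$. By (H1), $w$ is orthogonal to $b_2$ and $b_3$. Hence $w\perp B_4$, which forces $w=v_4$. This leaves only two choices for three nodes, a contradiction.

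**Let $k\ge5$.** Apply the case $k=4$ to the faces orthogonal to all but four of the $G_i$. For every set $I$ of four indices it gives a node $y_I=st-\sum_{i\in I}\alpha_i$. The product $(y_I,y_J)=2|I\cap J|-6$ cannot equal $-2$. So $k=5$, and we have found the nodes $y_1,\dots,y_5$ of $N_{22}$.

The five diagrams $y_i\equiv c_i\sim b_i$ form another cusp, with null vector $\delta^*$. Apply Sections 7.1 and 7.2 to the five orthogonal 6-edges $\{y_i,c_i\}$. Both situations are impossible for $k=5$. So there is a node $z$ orthogonal to all $y_i,c_i$ and simply joined to all $b_i$.

The vector $2t-\sum\beta_i$ has the same products with this cusp, so it differs from $z$ by a multiple of $\delta^*$. Both vectors have norm 2 and $(z,\delta^*)\neq0$, so they are equal. Thus $\Sigma=N_{22}$ by Lemma 1(b).

### Conclusion

The list in the Theorem is complete, and its largest dimension is 11. Each listed tetrahedron contains a $\tilde G_2$, so it is non-compact. Each listed polyhedron with $n\ge5$ has a cusp with at least two components, so it is non-compact and non-simple. ∎
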